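\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\lc}{\lesssim}
\newcommand{\wh}{\widehat}
\newcommand{\Sph}{\mathrm{Sph}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Radial and conical Fourier multipliers]
{A short proof of a theorem on radial and conical Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B15}

\begin{abstract}
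Heo, Nazarov and Seeger showed that a convolution inequality for spherical
measures implies a characterization of $L^p\to L^{p,\nu}$ boundedness for
conical multipliers on $\R^{d+1}$ and radial multipliers on $\R^d$. We prove
their theorem, in its full range, by estimating the mean oscillation of a
spherical wave. The proof needs no atomic decomposition and no transference
theorem.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{hns2} Heo, Nazarov and Seeger reduced the boundedness of a class of
cone multipliers, and of radial multipliers, to a condition on
one-dimensional Fourier transforms. This note gives a simpler proof of their
theorem. The theorem is conditional on an inequality for spherical measures,
which we recall first.

Let $d\ge2$, and let $\sigma_r$ denote surface measure on
$\{x\in\R^d:|x|=r\}$. Fix a radial function $\psi\in C_c^\infty(\R^d)$ such
that $\wh\psi$ has no zeros in the annulus $1/8\le|\xi|\le8$. (In
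\cite{hns2}, $\psi$ is also a convolution square with small support and many
vanishing moments. We shall not use these properties.)

\medskip
\noindent{\bf Hypothesis $\Sph(p,d)$.} {\it Whenever the right side is finite,
\[
\Big\|\int_{\R^d}\int_1^\infty h(y,r)\,\sigma_r*\psi(\cdot-y)\,dr\,dy\Big\|_p
\le C\Big(\int_{\R^d}\int_1^\infty|h(y,r)|^p\,r^{d-1}dr\,dy\Big)^{1/p},
\]
with $C$ independent of $h$.}
\medskip

For the function $\psi$ of \cite{hns2}, the hypothesis was verified in
\cite{hns1} when $d\ge4$ and $1\le p<\frac{2(d-1)}{d+1}$. The results below are
therefore unconditional in that range.

\section{Statement of results}

We use the convention $\F f(\xi)=\wh f(\xi)=\int f(y)e^{-iy\cdot\xi}dy$ and put
\[
\jb s=1+|s|,\qquad a=\frac{d-1}2,\qquad d\mu(s)=\jb s^{d-1}ds .
\]
Given Lorentz exponents $p,\nu$ and a function $\Gamma\in L^1(\R)$, set
\[
[\Gamma]=\big\|\jb\cdot^{-a}\,\wh\Gamma\big\|_{L^{p,\nu}(\R,\mu)} .
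\]
Translating or conjugating $\Gamma$ does not change $[\Gamma]$.

Let $\gamma_k$, $k\in\Z$, be integrable functions supported in $(-1/4,1/4)$.
We consider the operator $T$ on $\R^{d+1}$ with Fourier multiplier
\[
m(\xi,\tau)=\sum_{k\in\Z}\one_{[2^k,2^{k+1})}(\tau)\,
\gamma_k\big(2^{-k}(|\xi|-\tau)\big),
\]
and, for $\tau>0$, the operator $T^\tau$ on $\R^d$ with multiplier
$m(\cdot,\tau)$.

\begin{theorem}[Heo, Nazarov and Seeger \cite{hns2}]\label{thm}
Let $1<p<p_1<\frac{2d}{d+1}$ and $p\le\nu\le\infty$. Under Hypothesis
$\Sph(p_1,d)$, each of the following conditions implies the others.

{\rm(i)} $T:L^p(\R^{d+1})\to L^{p,\nu}(\R^{d+1})$ is bounded.

{\rm(ii)} Uniformly over all choices of $\tau_k\in[2^k,2^{k+1})$ and of
scalars $\alpha_k$,
\[
\Big\|\sum_k\alpha_kT^{\tau_k}f\Big\|_{L^{p,\nu}(\R^d)}
\le C\sup_k|\alpha_k|\,\|f\|_{L^p(\R^d)} .
\]

{\rm(iii)} $\sup_k\|T^{\tau_k}\|_{L^p\to L^{p,\nu}}<\infty$ for some choice of
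$\tau_k\in[2^k,2^{k+1})$.

{\rm(iv)} $\sup_k\,[\gamma_k]<\infty$.

{\rm(v)} $\sup_k\big\|\F^{-1}[\gamma_k(|\cdot|-1)]\big\|_{L^{p,\nu}(\R^d)}<\infty$.
\end{theorem}

\noindent{\it Remark.} In the arXiv version of \cite{hns2}, condition (v) is
printed with $\gamma_k(|\cdot|)$. A shift such as ours is necessary: if
$\gamma\ne0$ is supported in $(-1/4,0)$ and $\gamma_k=k\gamma$, then
$\gamma_k(|\cdot|)=0$ although (iv) fails.
\medskip

The hard part of the theorem is that (iv) implies (i) and (ii), because
infinitely many frequency scales must be added at an endpoint exponent. In
\cite{hns2}, as in \cite{hns1} and the later papers \cite{lrs}, \cite{kim},
the scales are combined by an atomic decomposition. The proof in \cite{hns2}
replaces waves by spherical means plus error terms, builds atoms from Peetre's
maximal square function and Whitney cubes, and sums the short range and long
range contributions of the atoms by different methods. The converse
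implications are taken from a version of de Leeuw's theorem and from the work
of Garrig\'os and Seeger \cite{gs}.

We need none of these steps. We estimate the sharp function of the adjoint
and, given a ball $B$, cut the input into its parts on and off $5B$, just as
for a classical singular integral. The first part is handled by Plancherel's
theorem. For the second, Proposition \ref{osc} takes the place of
H\"ormander's condition; it applies to all radii and all times of propagation
at once. The pointwise bound for waves on which it rests also gives all the
converse implications.

Several ideas are borrowed. The use of the sharp function to combine dyadic
pieces goes back to Seeger \cite{se}. Sorting the pieces by the ratio of
radius to wavelength, and interpolating with an $L^\infty$ bound, follows
Rogers and Seeger \cite{rs} and Pramanik, Rogers and Seeger \cite{prs}. The
operators $\cO_R$ below resemble the truncations of Lerner and Ombrosi
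\cite{lo}. The expansion of the multiplier into waves and the gain obtained
from Plancherel's theorem on a spherical shell come from \cite{hns1},
\cite{hns2}, as do Lemmas \ref{fubini} and \ref{smoothing} in somewhat
different forms. The proof of necessity is a variant of one in \cite{gs}. No
result of these papers is used in the proof of Theorem \ref{thm}.

The main application in \cite{hns2} is also recovered in a few lines.

\begin{corollary}[\cite{hns2}]\label{cone}
Assume $1<p<p_1<\frac{2d}{d+1}$ and $\Sph(p_1,d)$, and let
$\lambda=\frac dp-\frac{d+1}2$. Then the operator on $\R^{d+1}$ with multiplier
$\rho_\lambda(\xi,\tau)=(1-|\xi|^2/\tau^2)_+^\lambda$ is of weak type $(p,p)$.
\end{corollary}

\section{Preliminaries}

From now on $p,p_1,\nu$ are as in Theorem \ref{thm}, $\Sph(p_1,d)$ is assumed,
and $q=p_1'$. Thus
\[
2<\frac{2d}{d-1}<q<p'<\infty,\qquad 1\le\nu'\le p' .
\]
Operators on $\R^n$ are first defined on the class $\cS_0$ of functions with
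Fourier transform in $C_c^\infty(\R^n\setminus\{0\})$, which is dense in
$L^p\cap L^2$. On this class the sums over $k$ in Theorem \ref{thm} are finite.

We use the Hardy--Littlewood maximal operator $M$, H\"older's inequality and
duality for Lorentz spaces, and the following three classical theorems; see
\cite{gr}, \cite{fs}, \cite{st}.

\smallskip
{\it Marcinkiewicz interpolation.} Let $1\le r_0<r_1\le\infty$. If a sublinear
operator has bounds $A_i$ from $L^{r_i}$ to $L^{r_i}$, $i=0,1$, then it has a
bound $CA_0^{1-\theta}A_1^\theta$ from $L^{r,v}$ to $L^{r,v}$. Here
$0<\theta<1$, $\frac1r=\frac{1-\theta}{r_0}+\frac\theta{r_1}$ and
$1\le v\le\infty$.

\smallskip
{\it The Fefferman--Stein inequality.} Write $F_B$ for the mean of $F$ over a
ball $B$, and set
\[
\osc_BF=\frac1{|B|}\int_B|F-F_B|,\qquad
F^\#(z)=\sup_{j\in\Z}\,\osc_{B(z,2^{-j})}F .
\]
The function $F^\#$ is pointwise comparable to the usual sharp function, and
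$\|F\|_{p'}\lc\|F^\#\|_{p'}$ for all $F\in L^2(\R^n)$.

\smallskip
{\it The Littlewood--Paley inequality.} Let $P_k$ have the multiplier
\begin{equation}\label{Pk}
\one_{[2^k,2^{k+1})}(\zeta_n)\qquad\text{or}\qquad e(2^{-k}\zeta),
\end{equation}
where $e\in C_c^\infty(\R^n\setminus\{0\})$ is fixed. In either case
$g\mapsto(\sum_k|P_kg|^2)^{1/2}$ is bounded on $L^r$ for $1<r<\infty$, and
hence on $L^{p',\nu'}$.

\smallskip
We also need a form of Minkowski's inequality.

\begin{lemma}\label{fubini}
If $(Y,dy)$ is $\sigma$-finite and $U$ is measurable on $Y\times\R$, then
\[
\Big(\int_Y\|U(y,\cdot)\|_{L^{p',\nu'}(\mu)}^{p'}dy\Big)^{1/p'}
\lc\|U\|_{L^{p',\nu'}(dy\,d\mu)} .
\]
\end{lemma}

\begin{proof}
Let $D(y,\alpha)=\mu\{s:|U(y,s)|>\alpha\}$. Raised to the power $\nu'$, and up
to normalization, the assertion reads
\[
\Big\|\int_0^\infty D(\cdot,\alpha)^{\nu'/p'}\alpha^{\nu'-1}d\alpha
\Big\|_{L^{p'/\nu'}(Y)}
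\le\int_0^\infty\Big(\int_YD(y,\alpha)\,dy\Big)^{\nu'/p'}\alpha^{\nu'-1}d\alpha .
\]
This holds because $p'/\nu'\ge1$.
\end{proof}

\section{Inequalities for spherical waves}\label{waves}

We treat the dimensions $n=d+1$ and $n=d$ together. Formulas are written for
$n=d+1$, with $z=(x,t)$ and $\zeta=(\xi,\tau)$. For $n=d$ one deletes
everything that involves $t$ or $\tau$.

Let $\eta(\zeta)=\chi(|\xi|)\beta(\tau)$, where $\chi\in C_c^\infty((1/8,8))$
and $\beta\in C_c^\infty(\R)$, and let $b\in[-2,2]$. For $s\in\R$ define a
kernel $W_s$ and a sphere $\Sigma_s$ by
\begin{equation}\label{Ws}
\wh{W_s}(\zeta)=\jb s^{-a}\eta(\zeta)e^{is(|\xi|-b\tau)},\qquad
\Sigma_s=\{z:|x|=|s|,\ t=bs\}.
\end{equation}
Constants may depend on $\eta$, but not on $b$ or $s$. Covering $\Sigma_s$ by
balls of radius $R$ shows that
\begin{equation}\label{shell}
\meas\{z:\dist(z,\Sigma_s)\le2R\}\lc R^n(1+|s|/R)^{d-1}.
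\end{equation}

\begin{lemma}\label{kernel}
{\rm(a)} $\|W_s\|_1\lc1$, and
$\int_{\dist(z,\Sigma_s)\ge R}|W_s(z)|\,dz\lc R^{-1}$ for $R\ge1$.

{\rm(b)} The operator $u\mapsto\int|W_s(z)u(z)|\,dz$ is bounded from
$L^{r,v}(\R^n)$ to $L^{r,v}(\mu)$ for $1<r<\infty$ and $1\le v\le\infty$.
\end{lemma}

\begin{proof}
Both statements follow from the pointwise bound
\begin{equation}\label{ptw}
|W_s(z)|\lc\jb s^{1-d}\jb{\dist(z,\Sigma_s)}^{-n-1}.
\end{equation}
To prove it, write $W_s(x,t)=\jb s^{-a}w_s(x)\,\F^{-1}\beta(t-bs)$ with
\[
w_s(x)=(2\pi)^{-d}\int\chi(r)\,r^{d-1}e^{isr}\,\wh{\sigma_1}(rx)\,dr .
\]
For $|y|\ge1/8$ we have
$\wh{\sigma_1}(y)=\sum_\pm e^{\pm i|y|}c_\pm(|y|)$, where
$c_\pm^{(j)}(r)=O(r^{-a-j})$ for every $j$; see \cite[Theorem 1.2.1]{so}. We
insert this formula when $|x|\ge1$, and use the smoothness of $\wh{\sigma_1}$
when $|x|\le1$. Integration by parts in $r$ then gives
$|w_s(x)|\lc_N\jb x^{-a}\jb{|x|-|s|}^{-N}$ for all $N$. Since
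$\jb s\le\jb x\jb{|x|-|s|}$, we obtain \eqref{ptw}.

For $R\ge1$, \eqref{shell} and \eqref{ptw} show that the integral of $|W_s|$
over $\{R\le\dist(z,\Sigma_s)\le2R\}$ is $O(R^{-1})$. The integral over
$\{\dist(z,\Sigma_s)\le1\}$ is $O(1)$. Summing dyadically gives (a). Moreover
\[
\int|W_s(z)|\,d\mu(s)\lc\int\jb{|x|-|s|}^{-n-1}ds\lc1 .
\]
So the operator in (b) is bounded on $L^1$. It is bounded on $L^\infty$ by
(a), and we interpolate.
\end{proof}

The next lemma is the only place where the hypothesis enters.

\begin{lemma}\label{smoothing}
For $g\in L^q(\R^n)$ we have
$\int\|W_s*g\|_q^q\,d\mu(s)\lc\|g\|_q^q$.
\end{lemma}

\begin{proof}
Let $n=d$, and put $A_rg=r^{1-d}\sigma_r*\psi*g$. Then
\begin{equation}\label{dual}
\int_0^\infty\|A_rg\|_q^q\,r^{d-1}dr\lc\|g\|_q^q .
\end{equation}
Indeed, the part $r\ge1$ is the dual of $\Sph(p_1,d)$, and the part $r\le1$
follows from Young's inequality. Now $W_s=V_s*\psi$, where $V_s$ is the kernel
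\eqref{Ws} formed with $\eta/\wh\psi$ in place of $\eta$. Since $V_s$ is
radial, polar coordinates give
\[
W_s*g(x)=\frac1{|S^{d-1}|}\int_{\R^d}V_s(y)\,A_{|y|}g(x)\,dy .
\]
By Lemma \ref{kernel}(b) for $V_s$, we have for each $x$
\[
\int|W_s*g(x)|^q\,d\mu(s)\lc\int_0^\infty|A_rg(x)|^q\,r^{d-1}dr .
\]
Integrate in $x$ and apply \eqref{dual}.

For $n=d+1$ there is an additional convolution in $t$ with
$\F^{-1}\beta(\cdot-bs)$, whose $L^1$ norm does not depend on $s$. We remove
it by Young's inequality and apply the case $n=d$ for each fixed $t$.
\end{proof}

For $R>0$ we now measure how much a wave coming from outside a ball
oscillates inside it:
\[
\cO_Rg(z,s)=\osc_B\big(W_s*(g\one_{\R^n\setminus5B})\big),\qquad B=B(z,R).
\]
The operator $\cO_R$ is sublinear.

\begin{proposition}\label{osc}
For all $R>0$,
\begin{align}
\|\cO_Rg\|_{L^q(dz\,d\mu)}&\lc\|g\|_q,\label{Oq}\\
\|\cO_Rg\|_\infty&\lc\min\{R,R^{-1/2}\}\,\|g\|_\infty.\label{Oinfty}
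\end{align}
\end{proposition}

\begin{proof}
Writing $g\one_{\R^n\setminus5B}=g-g\one_{5B}$, we get
\[
\cO_Rg(z,s)^q\lc\frac1{|B|}\int_B|W_s*g|^q
+\frac1{|B|}\|W_s*(g\one_{5B})\|_q^q .
\]
Integrate with respect to $dz\,d\mu(s)$. The first term gives
$\int\|W_s*g\|_q^q\,d\mu(s)$. By Lemma \ref{smoothing}, the second gives at
most a constant times $\int|B|^{-1}\|g\one_{5B}\|_q^q\,dz=5^n\|g\|_q^q$. One
more use of that lemma proves \eqref{Oq}.

For \eqref{Oinfty} let $\|g\|_\infty=1$. Bernstein's inequality gives
$\|\nabla W_s\|_1\lc\|W_s\|_1\lc1$, so $\cO_Rg\lc R$. It remains to consider
$R\ge1$. Let
\[
E=\{y\notin5B:\dist(z-y,\Sigma_s)\le2R\}.
\]
If $z'\in B$ and $y\notin5B\cup E$, then $\dist(z'-y,\Sigma_s)\ge R$. By Lemma
\ref{kernel}(a), these $y$ contribute $O(R^{-1})$ to $\cO_Rg(z,s)$. If $|s|<R$,
then $E$ is empty, because $\Sigma_s\subset B(0,3R)$. If $|s|\ge R$, then
$|E|\lc|B|(|s|/R)^{2a}$ by \eqref{shell}, and Plancherel's theorem gives
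\[
\frac1{|B|}\int_B|W_s*(g\one_E)|
\lc|B|^{-1/2}\jb s^{-a}|E|^{1/2}\lc R^{-a}\le R^{-1/2}.\qedhere
\]
\end{proof}

\section{The main estimate}

Let $\eta$ be as in \S\ref{waves}. For $k\in\Z$ let $b_k\in[-2,2]$ and
$\Gamma_k\in L^1(\R)$, and let $T_k$ be the operator on $\R^n$ with multiplier
\[
\eta(2^{-k}\zeta)\,\Gamma_k\big(2^{-k}(|\xi|-b_k\tau)\big).
\]

\begin{theorem}\label{main}
Suppose that $[\Gamma_k]\le1$ for all $k$. Let $g_k\in L^2(\R^n)$, with only
finitely many $g_k$ nonzero, and let $G=(\sum_k|g_k|^2)^{1/2}$. Then
\[
\Big\|\sum_kT_kg_k\Big\|_{p'}\lc\|G\|_{L^{p',\nu'}} .
\]
\end{theorem}

\begin{proof}
Put $\kappa_k=\jb\cdot^{-a}\wh{\Gamma_k}$, so that
$\|\kappa_k\|_{L^{p,\nu}(\mu)}\le1$. Since $aq>d$, the function $\jb s^{-a}$
belongs to $L^q(\mu)\cap L^\infty\subset L^{p',\nu'}(\mu)$. By H\"older's
inequality,
\[
\|\wh{\Gamma_k}\|_1=\int|\kappa_k(s)|\jb s^{-a}d\mu(s)\lc1 .
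\]
Hence the multipliers of the $T_k$ are uniformly bounded, and Fourier
inversion gives, for $h\in L^2$,
\begin{equation}\label{rep}
T_kh(z)=\frac1{2\pi}\int\kappa_k(s)\,
\big(W_s*[h(2^{-k}\cdot)]\big)(2^kz)\,d\mu(s).
\end{equation}
In the $k$th term, $W_s$ and $\cO_R$ are always formed with $b=b_k$. Set
\[
F=\sum_kT_kg_k,\qquad
U_\ell(z,k,s)=\cO_{2^\ell}[g_k(2^{-k}\cdot)](2^kz,s)\quad(\ell\in\Z).
\]

\smallskip
\noindent{\bf The pointwise estimate.} Let $B=B(z,2^{-j})$. The supports of
the multipliers of the $T_k$ have bounded overlap, so Plancherel's theorem
gives
\[
\osc_B\sum_kT_k(g_k\one_{5B})\lc|B|^{-1/2}\|G\one_{5B}\|_2\lc M(G^2)(z)^{1/2}.
\]
The dilation by $2^k$ maps $B$ onto $B(2^kz,2^{k-j})$. Therefore, by
\eqref{rep} and H\"older's inequality,
\[
\osc_BT_k(g_k\one_{\R^n\setminus5B})
\le\int|\kappa_k(s)|\,U_{k-j}(z,k,s)\,d\mu(s)
\lc\|U_{k-j}(z,k,\cdot)\|_{L^{p',\nu'}(\mu)} .
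\]
We sum in $k$, put $\ell=k-j$, and take the supremum over $j$. This yields
\[
F^\#(z)\lc M(G^2)(z)^{1/2}
+\sum_{\ell\in\Z}\Big(\sum_k
\|U_\ell(z,k,\cdot)\|_{L^{p',\nu'}(\mu)}^{p'}\Big)^{1/p'}.
\]
Give $X=\R^n\times\Z\times\R$ the product of Lebesgue measure, counting
measure and $\mu$. Since $F\in L^2$ and $p'>2$, the Fefferman--Stein
inequality, the maximal theorem and Lemma \ref{fubini} imply
\begin{equation}\label{reduction}
\|F\|_{p'}\lc\|G\|_{p'}+\sum_{\ell\in\Z}\|U_\ell\|_{L^{p',\nu'}(X)} .
\end{equation}

\smallskip
\noindent{\bf Interpolation.} Proposition \ref{osc}, rescaled, gives
\[
\|U_\ell\|_{L^q(X)}^q\lc\sum_k\|g_k\|_q^q\le\|G\|_q^q,\qquad
\|U_\ell\|_{L^\infty(X)}\lc2^{-|\ell|/2}\|G\|_\infty ,
\]
where we have used $q\ge2$. These bounds hold for arbitrary sequences $(g_k)$.
Write $g_k=\omega_kG$ with $\sum_k|\omega_k|^2\le1$, and apply the
Marcinkiewicz theorem to the sublinear operator which sends a function $h$ to
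the $U_\ell$ formed from $(\omega_kh)$. With $h=G$ we obtain
\[
\|U_\ell\|_{L^{p',\nu'}(X)}\lc2^{-\varepsilon|\ell|}\|G\|_{L^{p',\nu'}},
\qquad\varepsilon=\tfrac12(1-q/p')>0 .
\]
Thus the series in \eqref{reduction} converges geometrically. Finally,
$\|G\|_{p'}\lc\|G\|_{L^{p',\nu'}}$ because $\nu'\le p'$.
\end{proof}

\begin{corollary}\label{primal}
With $P_k$ as in \eqref{Pk} and $f\in\cS_0$,
\[
\Big\|\sum_kP_kT_kf\Big\|_{L^{p,\nu}}\lc\sup_k\,[\Gamma_k]\,\|f\|_p .
\]
\end{corollary}

\begin{proof}
Only finitely many $T_kf$ are nonzero, and we restrict the sums to these $k$.
The adjoints $T_k^*$ and $P_k^*$ are of the same form as $T_k$ and $P_k$. For
a simple function $g$, Theorem \ref{main} and the Littlewood--Paley inequality
give
\[
\Big|\int\sum_kP_kT_kf\;\overline g\,\Big|
\le\|f\|_p\Big\|\sum_kT_k^*P_k^*g\Big\|_{p'}
\lc\sup_k\,[\Gamma_k]\,\|f\|_p\|g\|_{L^{p',\nu'}} .
\]
The assertion follows by duality.
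\end{proof}

Choosing $e=1$ on the support of $\eta$ in \eqref{Pk}, we obtain in particular
the main estimate of \cite[Theorem 4.1]{hns2}.

\section{Proof of Theorem \ref{thm}}\label{proof}

Fix $\chi\in C_c^\infty((1/8,8))$, real valued and equal to $1$ on $[1/4,3]$,
and let $\eta(\zeta)=\chi(|\xi|)\chi(\tau)$. Note that $m(\xi,\tau)\ne0$ and
$\tau\in[2^k,2^{k+1})$ force $2^{-k}|\xi|\in(3/4,9/4)$. Note also that
replacing a multiplier $m(\zeta)$ by $m(2^k\zeta)$ does not change the
$L^p\to L^{p,\nu}$ norm of the operator.

\smallskip
(iv)$\implies$(i). We have $T=\sum_kP_kT_k$ with $n=d+1$,
$\Gamma_k=\gamma_k$, $b_k=1$ and the sharp cutoffs in \eqref{Pk}. Apply
Corollary \ref{primal}.

\smallskip
(iv)$\implies$(ii). Apply Corollary \ref{primal} with $n=d$,
$e(\xi)=\chi(|\xi|)$ and $\Gamma_k=\alpha_k\gamma_k(\cdot-2^{-k}\tau_k)$. Then
$P_kT_k=\alpha_kT^{\tau_k}$ and $[\Gamma_k]=|\alpha_k|[\gamma_k]$. The bound
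holds in particular for all partial sums, so by density the series converges
in $L^{p,\nu}$, with the same bound, for every $f\in L^p$.

\smallskip
(ii)$\implies$(iii), (v). Taking a single nonzero $\alpha_k$ gives (iii), for
any choice of the $\tau_k$. If we rescale $T^{\tau_k}$ and apply it to
$\F^{-1}[\chi(|\cdot|)]$, we find that
\begin{equation}\label{test}
\big\|\F^{-1}[\gamma_k(|\cdot|-2^{-k}\tau_k)]\big\|_{L^{p,\nu}(\R^d)}
\lc\|T^{\tau_k}\|_{L^p\to L^{p,\nu}} .
\end{equation}
The choice $\tau_k=2^k$ gives (v).

\smallskip
Each of (i), (iii), (v) implies (iv). In each case we find functions $u_k$,
uniformly bounded in $L^{p,\nu}$, with
\begin{align*}
\wh{u_k}(\xi,\tau)&=\gamma_k(|\xi|-\tau)\,\varphi(\tau)&&\text{in case (i)},\\
\wh{u_k}(\xi)&=\gamma_k(|\xi|-c_k),\quad c_k\in[1,2),&&\text{in cases (iii), (v)}.
\end{align*}
Here $\varphi\in C_c^\infty((1,2))$ is fixed, with $\int\varphi=1$. In case (i)
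we apply the operator with multiplier $m(2^k\cdot)$ to
$\F^{-1}[\chi(|\xi|)\varphi(\tau)]$. In case (iii) we use \eqref{test}, and in
case (v) we take $c_k=1$.

Form $W_s$ with $b=1$ and with the cutoff $|\xi|^{1-d}\eta(\zeta)$. Since
$\eta=1$ on the support of $\wh{u_k}$, Parseval's identity and polar
coordinates in $\xi$ show that in every case
\[
\Big|\int u_k\overline{W_s}\,dz\Big|
=(2\pi)^{-n}|S^{d-1}|\,\jb s^{-a}|\wh{\gamma_k}(s)| .
\]
By Lemma \ref{kernel}(b), $[\gamma_k]\lc\|u_k\|_{L^{p,\nu}}\lc1$. \qed

\section{The cone multiplier}

\begin{proof}[Proof of Corollary \ref{cone}]
By symmetry we may restrict $\rho_\lambda$ to $\tau>0$. Choose
$\theta\in C_c^\infty((1/2,2))$ with $\sum_k\theta(2^{-k}\tau)=1$ for $\tau>0$,
and $\omega\in C_c^\infty((-1/4,1/4))$ equal to $1$ near $0$. Put
$\Gamma(u)=(-u)_+^\lambda\omega(u)$. With $\chi$ and $\eta$ as in
\S\ref{proof},
\[
\theta(\tau)\rho_\lambda(\zeta)
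=e_0(\zeta)+e(\zeta)\eta(\zeta)\Gamma(|\xi|-\tau),
\]
where the functions
\[
e_0=\theta(\tau)\big(1-\omega(|\xi|-\tau)\big)\rho_\lambda,\qquad
e=\theta(\tau)\chi(|\xi|)\tau^{-2\lambda}(\tau+|\xi|)^\lambda
\]
belong to $C_c^\infty(\R^{d+1}\setminus\{0\})$. Replace $\zeta$ by
$2^{-k}\zeta$ and sum in $k$. The left side gives
$\rho_\lambda\one_{\tau>0}$, and the terms $e_0(2^{-k}\zeta)$ add up to a
Mikhlin multiplier. The remaining terms are covered by Corollary \ref{primal}
with $\nu=\infty$. Indeed $|\wh\Gamma(s)|\lc\jb s^{-\lambda-1}$, so
$\jb s^{-a}|\wh\Gamma(s)|\lc\jb s^{-d/p}$, and this function belongs to
$L^{p,\infty}(\mu)$.
\end{proof}

\end{document}
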